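\documentclass[12pt,preprint]{elsarticle}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb{X}}

\begin{document}

\title{\textbf{Boundedness by extinction for degenerate parabolic equations with dynamic boundary conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent{\footnotesize Gal proved that weak solutions of a class of degenerate parabolic equations with dynamic boundary conditions and supercritical nonlinearities become bounded instantly and enter a fixed ball of $L^\infty$. We give a short proof of this theorem which uses a single test function and no iteration. The part of the solution above a level that rises linearly in time is subject to an absorption term, and H\"older's and Sobolev's inequalities force it to vanish in finite time. The argument applies directly to weak solutions and gives an explicit bound. We also extend it to competing interior and boundary nonlinearities.}
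\end{abstract}

\maketitle

\section{Introduction}

This note concerns the quasilinear equation
\begin{equation}\label{pde}
\partial_t u-\operatorname{div}\big(a(|\nabla u|^2)\nabla u\big)+f(u)=h_1(x)\quad\text{in }\Omega\times(0,\infty),
\end{equation}
posed in a smooth bounded domain $\Omega\subset\mathbb{R}^N$, $N\ge1$, together with the dynamic condition
\begin{equation}\label{bc}
\partial_t u+b(x)a(|\nabla u|^2)\partial_{\mathbf n}u+g(u)=h_2(x)\quad\text{on }\Gamma\times(0,\infty),
\end{equation}
where $\Gamma=\partial\Omega$, $b\in L^\infty(\Gamma)$ and $b\ge b_0>0$. The model diffusion is the $p$-Laplacian, $p\ge2$.

Gal and Warma \cite{GW} constructed the global attractor of \eqref{pde}--\eqref{bc} for subcritical $f$ and $g$. Gal \cite{G} then allowed arbitrary polynomial growth. His analysis rests on an $L^\infty$-estimate \cite[Theorem 3.2]{G}: if $h_1,h_2$ are bounded and
\begin{equation}\label{sign}
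\liminf_{|y|\to\infty}\frac{f(y)}{y}>0,\qquad \liminf_{|y|\to\infty}\frac{g(y)}{y}>0,
\end{equation}
then solutions with square-integrable data are bounded for $t>0$ and are absorbed by a fixed ball of $L^\infty$. The proof is an Alikakos--Moser iteration \cite{Al}, performed on solutions of a regularized problem. It starts from an absorbing set in $L^2$. At each of infinitely many stages it needs an interior interpolation, a boundary interpolation and a cutoff in time, and the resulting products of constants must then be controlled.

Several other routes to such estimates are known. One can iterate over truncation levels, following De Giorgi (see \cite{Po,WZ}). One can differentiate an $L^{m(t)}$-norm with $m(t)\to\infty$ and use a family of logarithmic Sobolev inequalities (see \cite{CG}, and \cite{CHV} for dynamic conditions). Coulhon and Hauer \cite{CH} extrapolate from a single Gagliardo--Nirenberg inequality by means of nonlinear interpolation theorems for semigroups. Nash's argument \cite{Na} is short, but it reaches $L^\infty$ by linear duality. The Alikakos--Moser scheme remains in use for absorbing sets in $L^\infty$, even for semilinear problems \cite{Pe}.

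Our aim is to prove Gal's theorem with one energy inequality. Let $K$ be a level above which the reaction terms have the good sign, and test the equation with
\[
w=(u-K-\lambda t)_+ .
\]
The motion of the level produces the term $\lambda\|w\|_1$, both in $\Omega$ and on $\Gamma$:
\[
\frac12\frac{d}{dt}\|w\|_2^2+\nu\|\nabla w\|_p^p+\lambda\|w\|_1\le0 .
\]
The last two terms together dominate a power of $\|w\|_2^2$ with exponent less than one. Hence $w$ vanishes at any prescribed time $T$ if $\lambda$ is large enough, and this says that $u(T)\le K+\lambda T$. No sequence of levels or exponents appears. We need neither a regularized problem nor a preliminary absorbing set, and the diffusion need not be monotone.

The ingredients have a history. Extinction through a sublinear energy inequality is the classical method for equations with strong absorption; see \cite{ADS}, and \cite{CaG} for its combination with Nash's inequality. Time-dependent levels are used in \cite{KW,CN} to compensate for nonlocal tails within an iteration. For elliptic equations, a differential inequality in the level can replace De Giorgi's iteration \cite[Chapter 2]{LU}, \cite{Ti}. What we add is the observation that a rising level creates a strong absorption, so that smoothing follows from extinction. We have not found this in the literature.

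Section 2 fixes the setting. Section 3.1 contains the proof of the main theorem, which relies only on Sobolev's inequality and a standard chain rule, proved in the Appendix. The rest of Section 3 is supplementary: it treats competing nonlinearities and deduces boundedness and uniqueness on the attractor. We do not revisit the existence theory, the abstract construction of attractors or the dimension estimate in \cite{G}. Statement numbers from \cite{G} refer to its arXiv version.

\section{Weak solutions in $L^2$-space}

Let $\mu$ be the measure on $\overline\Omega$ equal to $dx$ in $\Omega$ and to $dS/b$ on $\Gamma$. We write $\X^s=L^s(\overline\Omega,\mu)$, with norm $\|\cdot\|_s$. A function in $W^{1,p}(\Omega)$ is defined on $\Gamma$ by its trace, and norms of gradients are taken over $\Omega$. Put
\[
A(\xi)=a(|\xi|^2)\xi,\qquad
F(x,y)=\begin{cases}f(y)-h_1(x),&x\in\Omega,\\ g(y)-h_2(x),&x\in\Gamma,\end{cases}
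\]
and abbreviate $F(x,u)$ to $F(u)$. The positive constants $c,C$ never depend on the solution. Throughout, $p\ge2$, $q=p/(p-1)$, $h_1\in L^\infty(\Omega)$, $h_2\in L^\infty(\Gamma)$, and the following conditions hold.

\medskip
(A1) $a$ is continuous, $A(\xi)\cdot\xi\ge\nu|\xi|^p$ for some $\nu>0$, and $|A(\xi)|\le C(1+|\xi|^{p-1})$.

\medskip
(A2) $f,g$ are continuous and, for some $r_1,r_2\ge1$,
\[
|f(y)|\le C(1+|y|^{r_1-1}),\qquad |g(y)|\le C(1+|y|^{r_2-1}).
\]

\begin{definition}
A weak solution of \eqref{pde}--\eqref{bc} is a function $u$ such that, for every $T>0$,
\[
u\in L^p(0,T;W^{1,p}(\Omega))\cap L^{r_1}(\Omega\times(0,T)),\qquad u_{|\Gamma}\in L^{r_2}(\Gamma\times(0,T)),
\]
and, for every $\varphi\in C^\infty(\overline\Omega)$,
\begin{equation}\label{weak}
\frac{d}{dt}\int u\varphi\,d\mu+\int_\Omega A(\nabla u)\cdot\nabla\varphi\,dx+\int F(u)\varphi\,d\mu=0\quad\text{in }\mathcal D'(0,\infty).
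\end{equation}
\end{definition}

Each set of hypotheses allowed in \cite[Theorem 3.2]{G} implies (A1)--(A2). The solutions constructed there, and all elements of the trajectory space used there, are weak solutions in this sense. Note that $-u$ solves a problem of the same form, with $-F(x,-y)$ in place of $F$. All our assumptions are invariant under this change, so it suffices to bound $u$ from above.

\begin{lemma}\label{chain}
Every weak solution has a representative in $C([0,\infty);\X^2)$. Let $\psi:\mathbb R\to\mathbb R$ be Lipschitz and piecewise $C^1$, let $\Psi(y)=\int_0^y\psi$, and let $\ell(t)$ be affine. Then $\int\Psi(u-\ell)\,d\mu$ is locally absolutely continuous on $[0,\infty)$, and for a.e.\ $t$
\begin{equation}\label{id}
\frac{d}{dt}\int\Psi(u-\ell)\,d\mu+\int_\Omega\psi'(u-\ell)A(\nabla u)\cdot\nabla u\,dx+\int\big(F(u)+\ell'\big)\psi(u-\ell)\,d\mu=0 .
\end{equation}
\end{lemma}

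We always use this representative and write $u_0=u(0)\in\X^2$. The two components of $u_0$, in $\Omega$ and on $\Gamma$, need not be related.

Finally, fix $r>p$ such that $W^{1,p}(\Omega)\subset\X^r$. By the Sobolev and trace embeddings, $r=p(N+1)/N$ will do. Together with Poincar\'e's inequality, this gives
\begin{equation}\label{sob}
\|w\|_r^p\le C_0\big(\nu\|\nabla w\|_p^p+\|w\|_1^p\big),\qquad w\in W^{1,p}(\Omega).
\end{equation}
We shall use the positive exponents
\begin{equation}\label{ab}
\alpha=\frac{r}{p(r-2)},\qquad \beta=\frac{2(r-p)}{p(r-2)} .
\end{equation}

\section{Absorbing sets in $L^\infty$}

\subsection{The main estimate}

We begin with the extinction property.

\begin{lemma}\label{ext}
There is a constant $C_*$, depending only on $C_0,p,r$, with the following property. Let $\lambda,T>0$ and $w\in C([0,T];\X^2)\cap L^p(0,T;W^{1,p}(\Omega))$, and set
\[
E=\|w\|_2^2,\qquad D=\nu\|\nabla w\|_p^p+\lambda\|w\|_1 .
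\]
Suppose that $E$ is absolutely continuous, that $E'+D\le0$ and $\|w\|_1^{p-1}\le\lambda$ a.e.\ in $(0,T)$, and that
\begin{equation}\label{speed}
\lambda T\ge C_*T^{-\alpha}\|w(0)\|_2^\beta .
\end{equation}
Then $w(T)=0$.
\end{lemma}

\begin{proof}
Define $\theta\in(0,1)$ and $\sigma$ by
\[
\frac12=\theta+\frac{1-\theta}{r},\qquad \sigma=\theta+\frac{1-\theta}{p}.
\]
Since $r>p$, we have $\sigma>1/2$. We also have $\|w\|_1\le D/\lambda$ and, by \eqref{sob}, $\|w\|_r^p\le C_0D$. H\"older's inequality therefore gives
\[
E^{1/2}\le\|w\|_1^\theta\|w\|_r^{1-\theta}\le C\lambda^{-\theta}D^\sigma,
\qquad\text{whence}\qquad
E'\le-c\lambda^{\theta/\sigma}E^{1/(2\sigma)} .
\]
If $E(T)>0$, then $E>0$ on $[0,T]$. Dividing by $E^{1/(2\sigma)}$ and integrating, we find
\[
c\lambda^{\theta/\sigma}T<E(0)^{1-1/(2\sigma)} .
\]
Raise this to the power $\sigma/\theta=1+\alpha$ and note that $(2\sigma-1)/\theta=\beta$. The result is $\lambda T^{1+\alpha}<C_*\|w(0)\|_2^\beta$ with $C_*=c^{-1-\alpha}$, contrary to \eqref{speed}.
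\end{proof}

Under \eqref{sign}, the boundedness of $h_1,h_2$ provides $\kappa,K>0$ such that
\begin{equation}\label{K}
F(x,y)\,y\ge\kappa y^2\qquad\text{for }|y|\ge K\text{ and $\mu$-a.e.\ }x .
\end{equation}
The next statement contains \cite[Theorem 3.2]{G}.

\begin{theorem}\label{main}
Assume (A1), (A2) and \eqref{sign}. Every weak solution satisfies, for $0<\tau\le t$,
\begin{equation}\label{bound}
\|u(t)\|_\infty\le K+C\big(\tau R^{p-1}+\tau^{-\alpha}R^\beta\big),\qquad R=e^{-\kappa(t-\tau)}\|u_0\|_2 .
\end{equation}
In particular, $u(t)\in\X^\infty$ for every $t>0$, and there is a time $t_+$, depending on $u$ only through a bound for $\|u_0\|_2$, such that
\begin{equation}\label{absorb}
\sup_{t\ge t_+}\|u(t)\|_\infty\le K+1 .
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1} (The energy inequality). Put $t_0=t-\tau$ and, for $\lambda\ge0$ and $s\ge0$,
\[
w(s)=\big(u(t_0+s)-K-\lambda s\big)_+ .
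\]
By \eqref{K}, $F(u)w\ge\kappa w^2$. Thus \eqref{id} with $\psi(y)=y_+$ gives
\begin{equation}\label{energy}
\frac12\frac{d}{ds}\|w\|_2^2+\nu\|\nabla w\|_p^p+\lambda\|w\|_1+\kappa\|w\|_2^2\le0 .
\end{equation}

\textbf{Step 2} (The fixed level). For $\lambda=0$ and initial time $0$, inequality \eqref{energy} shows that $\|(u-K)_+\|_2$ decays at least like $e^{-\kappa t}$. Hence, for every $\lambda\ge0$ and $s\ge0$,
\[
\|w(s)\|_2\le\|(u(t_0+s)-K)_+\|_2\le R,\qquad \|w(s)\|_1\le\mu(\overline\Omega)^{1/2}R .
\]
If $R=0$, this already gives $u(t)\le K$.

\textbf{Step 3} (The rising level). If $R>0$, choose
\[
\lambda=\big(\mu(\overline\Omega)^{1/2}R\big)^{p-1}+C_*\tau^{-1-\alpha}R^\beta .
\]
By Steps 1 and 2, Lemma \ref{ext} applies with $T=\tau$. So $w(\tau)=0$, that is, $u(t)\le K+\lambda\tau$ in $\Omega$ and on $\Gamma$. The same holds for $-u$, which proves \eqref{bound}. Taking $\tau=1$ and $t$ large gives \eqref{absorb}.
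\end{proof}

\subsection{Competing nonlinearities}

Without \eqref{sign}, part of the speed of the level can be spent on the reaction term. We write $Q$ for a function which is nondecreasing in each argument and independent of the solution.

\begin{proposition}\label{cond}
Suppose that $F(x,y)y\ge-L|y|^s$ for $|y|\ge1$, where $s\ge p$ and $L\ge1$. Let
\[
m\ge2,\qquad m>m_0:=\frac{(s-p)r}{r-p}.
\]
If a weak solution satisfies $\|u\|_m\le M$ on $[t_1-\tau,t_1]$, where $0<\tau\le t_1$, then $\|u(t_1)\|_\infty\le Q(M,1/\tau)$.
\end{proposition}

\begin{proof}
For $k\ge1$ put
\[
\Lambda=6^{s-1}L+1/\tau,\qquad\lambda=\Lambda k^{s-1},\qquad T=k/\lambda\le\tau .
\]
Shift time so that $t_1=T$, and let $w=(u-k-2\lambda t)_+$ on $[0,T]$. Where $w>0$, we have $k<u\le3k+w$, and hence $F(u)\ge-\lambda-L(2w)^{s-1}$. With $E,D$ as in Lemma \ref{ext}, identity \eqref{id} gives
\begin{equation}\label{e2}
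\tfrac12E'+D\le2^{s-1}L\int w^s\,d\mu .
\end{equation}
We use three instances of Chebyshev's inequality
\[
\int_{\{w>0\}}w^j\,d\mu\le\int_{\{u>k\}}u^j\,d\mu\le M^mk^{j-m},\qquad0\le j\le m .
\]
Below, ``large'' refers to a threshold of the form $Q(M,1/\tau)$.

The case $j=1$ gives $\|w\|_1^{p-1}\le1\le\lambda$ for large $k$, so that $\|w\|_r^p\le C_0D$. The case $j=m_0$ and H\"older's inequality then give
\[
\int w^s\,d\mu\le\|w\|_r^p\Big(\int_{\{w>0\}}w^{m_0}\,d\mu\Big)^{1-p/r}\le C_0\big(M^mk^{m_0-m}\big)^{1-p/r}D .
\]
For large $k$, the right side of \eqref{e2} is therefore at most $D/2$, and $E'+D\le0$. Finally, the case $j=2$ gives
\[
T^{-\alpha}\|w(0)\|_2^\beta\le\Lambda^\alpha M^{m\beta/2}\,k^{\alpha(s-2)-\beta(m-2)/2}.
\]
By \eqref{ab}, the exponent of $k$ is less than one exactly when $m>m_0$. Since $\lambda T=k$, condition \eqref{speed} holds for large $k$. Lemma \ref{ext} yields $u(T)\le3k$.
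\end{proof}

\begin{theorem}\label{comp}
Assume (A1) and (A2), and let $u$ be a weak solution.

(i) If $f(y)y$ and $g(y)y$ are bounded below by $-C(1+|y|^p)$, then
\[
\|u(t)\|_\infty\le Q\Big(\sup_{[t-\tau,t]}\|u\|_2,\,1/\tau\Big),\qquad0<\tau\le t .
\]

(ii) If $f(y)y\ge c|y|^{r_1}-C$ and $g(y)y\ge-C(1+|y|^s)$, where $s>p$ and $q(s-1)<r_1$, then $\|u(t)\|_\infty\le Q(1/t)$ for all $t>0$, whatever the initial datum.
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{cond} with $s=p$ and $m=2$. For (ii), fix one exponent $m>\max\{2,m_0\}$. By Proposition \ref{cond} with $\tau=t/2$, it is enough to show that
\begin{equation}\label{Lm}
\|u(t)\|_m\le C\big(1+t^{-1/(s-2)}\big).
\end{equation}
For $n\ge1$, let $\eta=\min\{|u|,n\}^{m-2}$. Apply \eqref{id} with $\ell=0$ and $\psi(y)=y\min\{|y|,n\}^{m-2}$, and put $Y=\int\Psi(u)\,d\mu$. We have $\psi'(u)\ge\eta$ and $(1+|u|^s)\eta\le1+2|u|^s\eta$. Hence, with constants independent of $n$,
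\begin{equation}\label{Y}
Y'+\int|u|^s\eta\,d\mu+\int_\Omega\big(\nu|\nabla u|^p+c|u|^{r_1}\big)\eta\,dx\le C+C\int|u|^s\eta\,d\mu .
\end{equation}
Note that $s<q(s-1)<r_1$, so $|u|^s\eta\in W^{1,1}(\Omega)$ for a.e.\ $t$. The trace inequality in $W^{1,1}(\Omega)$ and Young's inequality give
\begin{align*}
\int|u|^s\eta\,d\mu&\le C\int_\Omega\big(|u|^s+|u|^{s-1}|\nabla u|\big)\eta\,dx\\
&\le\varepsilon\int_\Omega|\nabla u|^p\eta\,dx+C_\varepsilon\int_\Omega\big(|u|^s+|u|^{q(s-1)}\big)\eta\,dx\\
&\le\varepsilon\int_\Omega\big(|\nabla u|^p+|u|^{r_1}\big)\eta\,dx+C_\varepsilon' .
\end{align*}
Taking $\varepsilon$ small in \eqref{Y}, we obtain $Y'+\int|u|^s\eta\,d\mu\le C$.

Let $\delta=(s-2)/m$. Since $\Psi(u)\le u^2\eta\le|u|^m$, we have $\Psi(u)^{1+\delta}\le|u|^s\eta$. Jensen's inequality now gives $Y'+cY^{1+\delta}\le C$, and therefore $Y(t)\le C(1+t^{-1/\delta})$. As $n\to\infty$, $\Psi(u)$ increases to $|u|^m/m$, and \eqref{Lm} follows.
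\end{proof}

\begin{remark}\label{balance}\upshape
Theorem \ref{comp} covers the variant of the $L^\infty$-estimate in \cite[Proposition 3.4]{G}. Put $G(y)=yg(y)$. The assumptions there include $g\in C^1$, $r_1\ge p$, one of the alternatives
\[
\text{(a) }\max\{r_2,q(r_2-1)\}<r_1,\qquad\text{(b) }c|y|^{r_2}-C\le G(y)\le C(1+|y|^{r_2}),
\]
and a balance condition modelled on \cite{RT}: for certain $c_1,c_2>0$,
\begin{equation}\label{bal}
f(y)y+c_1G(y)-c_2|G'(y)|^q\ge c|y|^{r_1}\qquad\text{for large }|y| .
\end{equation}
A further balance condition is imposed there for each exponent of the iteration. We do not need these.

If $r_2\ge r_1$, then (b) holds and \eqref{bal} gives $|G'(y)|\le C|y|^{r_2/q}$ for large $|y|$. Integrating, we get $r_2\le1+r_2/q$, which forces $r_1=r_2=p$. Thus $r_1>p$ implies $r_2<r_1$, and then $f(y)y\ge c|y|^{r_1}-C$ by \eqref{bal}. Part (ii) applies, with $s$ slightly larger than $\max\{p,r_2\}$ in case (a) and slightly larger than $p$ in case (b).

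If $r_1=p$, then $r_2\le p$ and part (i) applies. It turns an absorbing set in $\X^2$ into one in $\X^\infty$. The former comes from the usual energy estimate. Indeed, $c_1=\mu(\Gamma)/|\Omega|$, and $c_2$ is chosen so that the $L^1$ Poincar\'e inequality and Young's inequality give
\[
\Big|\int_\Gamma G(u)\,d\mu-c_1\int_\Omega G(u)\,dx\Big|\le\varepsilon\|\nabla u\|_p^p+c_2\int_\Omega|G'(u)|^q\,dx
\]
with some $\varepsilon<\nu$. Then \eqref{bal} and \eqref{id} with $\psi(y)=y$, $\ell=0$ yield $\frac{d}{dt}\|u\|_2^2+c\|u\|_2^2\le C$. (In case (b), \cite{G} makes this computation with $G/2$, the other half being bounded below. The constants in \eqref{bal} must be read accordingly.)
\end{remark}

\subsection{Bounds and uniqueness on the attractor}

For completeness we deduce, by standard arguments, the properties of the attractor in \cite[Theorems 3.16 and 3.17]{G}. A complete trajectory is a function in $L^\infty(\mathbb R;\X^2)$ all of whose time translates are weak solutions.

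\begin{corollary}\label{attr}
Assume the hypotheses of Theorem \ref{main}, of Theorem \ref{comp}(ii), or of Remark \ref{balance}, and let $A$ be monotone. Then there is a bounded subset of $\X^\infty\cap W^{1,p}(\Omega)$ which absorbs all weak solutions, uniformly for data bounded in $\X^2$. It contains every complete trajectory. Under \eqref{sign}, complete trajectories satisfy $|u|\le K$. If $f,g$ are locally Lipschitz, two complete trajectories which agree at one time agree at all later times.
\end{corollary}

\begin{proof}
We know that $\|u(t)\|_\infty\le C$ for $t\ge t_+$. On this half-line $F(u)$ is bounded, so $\partial_tu\in L^q_{loc}(W^{1,p}(\Omega)^*)$. We may thus use the identity $\frac{d}{dt}\|z\|_2^2=2\langle\partial_tz,z\rangle$, valid for $z\in L^p(W^{1,p})$ with $\partial_tz\in L^q((W^{1,p})^*)$ \cite[Proposition III.1.2]{Sh}.

Let $t_1\ge t_++1$. Taking $z=u$, we find $t_0\in(t_1-1,t_1)$ with $\|\nabla u(t_0)\|_p\le C$. Following \cite{La}, define $v$ by $\varepsilon v'=u-v$, $v(t_0)=u(t_0)$, and put
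\[
J(v)=\frac12\int_\Omega\int_0^{|\nabla v|^2}a(y)\,dy\,dx,\qquad\text{so that}\qquad\frac\nu p\|\nabla v\|_p^p\le J(v)\le C(1+\|\nabla v\|_p^p).
\]
By monotonicity, $\int_\Omega A(\nabla u)\cdot\nabla v'\,dx\ge\frac{d}{dt}J(v)$. The choice $z=u-v$ therefore gives
\[
\frac{d}{dt}\Big(J(v)+\frac{\|u-v\|_2^2}{2\varepsilon}\Big)\le-\int F(u)v'\,d\mu-\|v'\|_2^2\le\frac14\|F(u)\|_2^2\le C .
\]
As $\varepsilon\to0$, $v(t_1)$ stays bounded in $W^{1,p}(\Omega)$ and tends to $u(t_1)$ in $\X^2$. Hence $\|u(t_1)\|_{W^{1,p}}\le C$.

For a complete trajectory, we apply these estimates and \eqref{bound} from an initial time tending to $-\infty$. If $z$ is the difference of two complete trajectories, monotonicity and the Lipschitz continuity of $f,g$ on bounded sets give $\frac{d}{dt}\|z\|_2^2\le C\|z\|_2^2$. Gronwall's lemma completes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{chain}]
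Since $u\in L^2(0,T;\X^2)$, we may assume that $r_1,r_2\ge2$. Let $Z$ be the space of $\varphi\in W^{1,p}(\Omega)\cap L^{r_1}(\Omega)$ with trace in $L^{r_2}(\Gamma)$. Truncation and mollification show that $C^\infty(\overline\Omega)$ is dense in $Z$. Write $z_\delta(t)=\delta^{-1}\int_t^{t+\delta}z$ for the Steklov average. Then $u_\delta\in W^{1,2}(0,T;\X^2)$, and \eqref{weak} gives, for a.e.\ $t$ and all $\varphi\in Z$,
\begin{equation}\label{stek}
\int\partial_tu_\delta\,\varphi\,d\mu+\int_\Omega A(\nabla u)_\delta\cdot\nabla\varphi\,dx+\int F(u)_\delta\,\varphi\,d\mu=0 .
\end{equation}
As $\delta\to0$, $u_\delta\to u$ strongly in $L^p(0,T;W^{1,p}(\Omega))$, $L^{r_1}(\Omega\times(0,T))$ and $L^{r_2}(\Gamma\times(0,T))$. By (A1)--(A2), the averages of $A(\nabla u)$ and $F(u)$ converge strongly in the Lebesgue spaces with the conjugate exponents.

Subtract \eqref{stek} for two values $\delta,\delta'$ and take $\varphi=u_\delta-u_{\delta'}$. We see that $\|u_\delta-u_{\delta'}\|_2^2$ and its time derivative both tend to zero in $L^1(0,T)$. Hence $u_\delta$ converges in $C([0,T];\X^2)$, which gives the continuous representative.

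Next take $\varphi=\psi(u_\delta-\ell)$ in \eqref{stek} and integrate over $(t_1,t_2)\subset(0,T)$. The first term becomes
\[
\Big[\int\Psi(u_\delta-\ell)\,d\mu\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int\ell'\,\psi(u_\delta-\ell)\,d\mu\,dt ,
\]
and it passes to the limit because $\psi$ is Lipschitz. For the same reason, $\psi(u_\delta-\ell)\to\psi(u-\ell)$ strongly in the two Lebesgue spaces above and, being bounded there, weakly in $L^p(0,T;W^{1,p}(\Omega))$. The other two terms therefore converge as well, and we obtain \eqref{id} in integrated form.
\end{proof}

\end{document}
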